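\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{graphicx}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{observation}[definition]{Observation}
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newcommand{\ior}{\mathbin{\rotatebox[origin=c]{-90}{$\geqslant$}}}
\newcommand{\iex}{\mathord{\exists\hspace{-.4em}\exists}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\BQ}{\mathrm{InqBQ}}
\newcommand{\IML}{\mathrm{InqML}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\da}{{\downarrow}}
\newcommand{\ext}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Pseudo-Models and Completeness\\ for Inquisitive First-Order Logic}
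\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inquisitive first-order logic $\BQ$ is neither compact nor recursively
axiomatisable. We prove that its standard calculus is nevertheless
strongly complete, for the full language, over an elementary class of
pseudo-models, in which not every set of worlds need be an information
state. If the states are required to form a Boolean algebra, the calculus
is incomplete, even without the inquisitive existential quantifier. One
further rule, which names a counterexample by a fresh proposition,
restores strong completeness. Over the intended models, the two theorems
cover and extend the fragments for which $\BQ$ is known to have a complete
calculus. We also characterise the classical antecedent fragment by an
invariance property, and extend the first completeness theorem to the
modalities $\Box$ and $\boxplus$.
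\end{abstract}

\section{Introduction}

\emph{Inquisitive first-order logic} $\BQ$ adds questions to classical
predicate logic~\cite{Thesis,Book}. Its formulae are evaluated in
information states, which are sets of first-order structures over a common
domain. It can ask which objects are $P$, or ask for an example of a $P$,
and an implication between two questions says that the first determines
the second. The clause for implication quantifies over all subsets of a
state. This makes the logic expressive, and it makes its metatheory
difficult.

Axiomatisation has been the central problem. Ciardelli's natural deduction
system~\cite{Thesis,Book}, which we call the \emph{standard calculus}, is
sound, and Grilletti~\cite{Grilletti} proved it complete for the fragment
in which all antecedents are classical. With an additional coherence rule,
Ciardelli and Grilletti~\cite{Coherence} obtained completeness for
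conclusions in which the inquisitive existential quantifier $\iex$ occurs
only in antecedents. For the $\iex$-free fragment there is also a labelled
calculus by Litak and Sano~\cite{LitakSano}, extended to the modality
$\Box$ by Ciardelli and Conti~\cite{CiardelliConti}. For the whole
language, Ciardelli and Kontinen~\cite{CK} recently gave a negative answer:
entailment is not compact, and the validities are not recursively
enumerable.

This puts $\BQ$ in the position of second-order logic, and raises the
question that Henkin~\cite{Henkin} answered there. Is there a general
semantics with a completeness theorem for the whole language? In
particular, what does the standard calculus axiomatise?

Our starting point is the treatment of inquisitive modal logic $\IML$ by
Mei\ss ner and Otto~\cite{MO}. They drop a non-elementary closure condition
on states and work with the resulting \emph{pseudo-models}, which form an
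elementary class. In $\IML$ the meaning of a formula is unaffected by this
step. In $\BQ$ we have to restrict the range of implication itself, and the
resulting logic depends on which states we keep. We consider two choices.

A \emph{pseudo-model} has a family of admissible states that contains the
singletons and is closed under restriction by classical formulae. Our first
main result is that the standard calculus is strongly complete for these
structures (Theorem~\ref{main1}). The result extends to the first-order
language with both modalities of $\IML$ and unrestricted use of~$\iex$
(Theorem~\ref{modal}).

A pseudo-model is \emph{Boolean} if its admissible states form a field of
sets. Here the standard calculus is incomplete. It fails to derive the
valid entailment
\[
(q\to\forall x\,?Px)\to{?q}\ \models\ {?q},
\]
so that it is incomplete for the intended models even in the $\iex$-free
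fragment. Our second main result is that a single rule closes the gap for
all Boolean pseudo-models (Theorem~\ref{main2}).

Both theorems have consequences for the intended models
(Corollary~\ref{intended}). The first extends Grilletti's theorem to a
class of conclusions with inquisitive antecedents. The second covers this
class and that of~\cite{Coherence} in one calculus. We also show that, up
to equivalence, Grilletti's fragment consists of exactly those sentences
whose meaning does not depend on the family of admissible states
(Theorem~\ref{charac}).

\medskip
We use several known techniques. Saturated theories for constant domains go
back to G\"ornemann~\cite{Goernemann} and were used for $\BQ$
in~\cite{Grilletti}. Rules with a fresh proposition letter are familiar
from Gabbay~\cite{Gabbay} and from Takeuti and Titani~\cite{TT}. General
models for team semantics were introduced by Galliani~\cite{Galliani}, for
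independence logic. The new steps are two constructions that represent
saturated theories as sets of worlds, in such a way that inclusion between
sets reflects extension of theories.

\section{Inquisitive first-order logic}\label{logic}

We fix a countable signature $\tau$ of relation symbols, possibly of
arity~$0$, and rigid constants. Terms are variables and constants. Equality
is not built in. As in~\cite{CK}, it may be treated as a binary predicate,
whose classical congruence axioms are then added as premises.

\begin{definition}[$\BQ$: syntax]
Formulae are given by
\[
\phi::=R\mathbf t\mid\bot\mid\phi\wedge\phi\mid\phi\to\phi\mid\forall x\phi
\mid\phi\ior\phi\mid\iex x\phi .
\]
Those without $\ior$ and $\iex$ are \emph{classical}. We put
$\neg\phi:=\phi\to\bot$, $\top:=\neg\bot$,
$\phi\vee\psi:=\neg(\neg\phi\wedge\neg\psi)$,
$\exists x\phi:=\neg\forall x\neg\phi$ and $?\phi:=\phi\ior\neg\phi$.
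The \emph{classical variant} $\phi^{\cl}$ results from $\phi$ by replacing
$\ior$ with $\vee$ and $\iex$ with $\exists$.
\end{definition}

The letters $\alpha,\beta$ always denote classical formulae.

\begin{definition}[models]
A \emph{model} consists of a non-empty set $W$ of worlds, a non-empty
domain $D$, and a $\tau$-structure $M_w$ with universe $D$ for each
$w\in W$. All the $M_w$ interpret the constants in the same way. For a
classical sentence $\alpha$ with parameters from $D$ we put
$|\alpha|:=\{w\colon M_w\models\alpha\}$.
\end{definition}

\begin{definition}[pseudo-models and closure]\label{pseudo}
A \emph{pseudo-model} $\M$ is a model together with a family
$S\subseteq\Po(W)$ of \emph{admissible states} such that
\begin{enumerate}[(i)]
\item $S$ contains $\emptyset$ and all singletons;
\item if $s\in S$, then $s\cap|\alpha|\in S$ for every classical sentence
$\alpha$ with parameters.
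\end{enumerate}
It is \emph{Boolean} if $S$ is also closed under complement and binary
union. We identify models with the pseudo-models in which $S=\Po(W)$. The
\emph{closure} $\M\da$ of $\M$ is obtained by replacing $S$ with $\Po(W)$.
\end{definition}

\begin{definition}[$\BQ$: semantics]
Support of sentences with parameters in a state $s\in S$ is defined as
follows.
\begin{itemize}
\item $\M,s\models R\mathbf d$ iff $s\subseteq|R\mathbf d|$;
\item $\M,s\models\bot$ iff $s=\emptyset$;
\item $\M,s\models\phi\wedge\psi$ iff $\M,s\models\phi$ and $\M,s\models\psi$;
\item $\M,s\models\phi\ior\psi$ iff $\M,s\models\phi$ or $\M,s\models\psi$;
\item $\M,s\models\forall x\phi$ iff $\M,s\models\phi(d)$ for all $d\in D$;
\item $\M,s\models\iex x\phi$ iff $\M,s\models\phi(d)$ for some $d\in D$;
\item $\M,s\models\phi\to\psi$ iff every admissible $t\subseteq s$ that
supports $\phi$ supports $\psi$.
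\end{itemize}
\end{definition}

Over models this is the usual semantics. For a set of sentences
$\Gamma\cup\{\chi\}$, we write $\Gamma\models\chi$ if every state of a
model that supports $\Gamma$ also supports $\chi$. The relations
$\models_p$ and $\models_b$ are defined in the same way over pseudo-models
and over Boolean pseudo-models. Thus
\[
\Gamma\models_p\chi\ \Longrightarrow\ \Gamma\models_b\chi
\ \Longrightarrow\ \Gamma\models\chi .
\]

\begin{observation}\label{basic}
For admissible states of any pseudo-model:
\begin{enumerate}[(i)]
\item support passes to substates (\emph{persistency}), and $\emptyset$
supports every sentence;
\item $\{w\}\models\phi$ iff $w\in|\phi^{\cl}|$;
\item $s\models\alpha$ iff $s\subseteq|\alpha|$;
\item $s\models\alpha\to\phi$ iff $s\cap|\alpha|\models\phi$;
\item $s\models\neg\neg\phi$ iff $s\subseteq|\phi^{\cl}|$.
\end{enumerate}
\end{observation}

Items (i)--(iii) are proved by induction. The implication case of~(iii)
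uses that singletons are admissible. Item~(iv) holds because
$s\cap|\alpha|$ is the largest admissible substate of $s$ that supports
$\alpha$. For~(v), note that by (i) and~(ii) a state supports $\neg\psi$
just if it is disjoint from $|\psi^{\cl}|$.

\section{Standard translation}

As in~\cite{MO}, states become a separate sort. The \emph{relational
representation} of a pseudo-model has sorts $W$, $D$ and $S$, the
membership relation between $W$ and $S$, the constants of $\tau$, and a
relation $R^+=\{(w,\mathbf d)\colon M_w\models R\mathbf d\}$ for each
$R\in\tau$. For classical $\alpha$, let $\alpha^+(w)$ be the result of
replacing every $R\mathbf t$ with $R^+w\mathbf t$.

\begin{definition}[standard translation]
For a state variable $\lambda$, define $\phi^*(\lambda)$ by
\begin{align*}
(R\mathbf t)^*(\lambda)&:=\forall w\,(w\in\lambda\to R^+w\mathbf t),\qquad
\bot^*(\lambda):=\neg\exists w\;w\in\lambda,\\
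(\phi\to\psi)^*(\lambda)&:=\forall\lambda'\,
\bigl(\lambda'\subseteq\lambda\wedge\phi^*(\lambda')\to\psi^*(\lambda')\bigr),
\end{align*}
and translate $\wedge,\ior,\forall,\iex$ as first-order
$\wedge,\vee,\forall,\exists$.
\end{definition}

Then $\M,s\models\phi$ iff $\phi^*(s)$ holds in the representation of $\M$.
Up to isomorphism, the representations are axiomatised by extensionality,
the existence of the empty state and of singletons, and the scheme
\[
\forall\lambda\,\forall\mathbf x\,\exists\lambda'\,\forall w\,
\bigl(w\in\lambda'\leftrightarrow w\in\lambda\wedge\alpha^+(w,\mathbf x)\bigr).
\]
Two further axioms single out the Boolean ones. Hence:

\begin{proposition}[compactness]\label{compact}
The relations $\models_p$ and $\models_b$ are compact. If an entailment
fails in either sense, it fails in a pseudo-model of the corresponding kind
with countable $W$, $D$ and $S$.
\end{proposition}

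No such translation is available for the intended semantics: $\BQ$
expresses properties of models that are not first-order~\cite{KC}.

We can always enlarge the signature of a pseudo-model by interpreting new
relation symbols as empty and new constants arbitrarily, since this creates
no new sets $|\alpha|$. So the entailment relations do not depend on the
ambient signature.

\section{Completeness for pseudo-models}\label{secmain}

\subsection{The standard calculus}

We present the calculus in Hilbert style.

\begin{definition}[standard calculus]\label{calculus}
Take intuitionistic predicate logic, with modus ponens and generalisation,
and with $\ior$ and $\iex$ as its disjunction and existential quantifier.
Add the schemes
\[
\begin{array}{lll}
(\mathrm{DN})&\neg\neg\alpha\to\alpha,\\[.3ex]
(\ior\text{-split})&(\alpha\to\phi\ior\psi)\to(\alpha\to\phi)\ior(\alpha\to\psi),\\[.3ex]
(\iex\text{-split})&(\alpha\to\iex x\phi)\to\iex x(\alpha\to\phi),
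&x\text{ not free in }\alpha,\\[.3ex]
(\mathrm{CD})&\forall x(\phi\ior\psi)\to(\forall x\phi)\ior\psi,
&x\text{ not free in }\psi,\\[.3ex]
(\mathrm{KF})&\forall x\neg\neg\phi\to\neg\neg\forall x\phi .
\end{array}
\]
We write $\Gamma\vdash\chi$ if $\gamma\to\chi$ is a theorem for some finite
conjunction $\gamma$ of members of $\Gamma$.
\end{definition}

The calculus is sound for pseudo-models. The non-empty admissible states,
ordered by $\supseteq$, form an intuitionistic Kripke model with constant
domain, which accounts for the intuitionistic rules and for (CD). Scheme
(DN) follows from Observation~\ref{basic}(iii),(v), the split schemes
follow from~(iv), and (KF) follows from~(v).

\begin{lemma}\label{classical}
Every classically valid classical formula is a theorem, and
$\vdash\neg\neg\phi\leftrightarrow\phi^{\cl}$ for all $\phi$.
\end{lemma}

\begin{proof}
The intuitionistic rules for $\bot,\wedge,\to,\forall$, together with (DN),
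axiomatise classical logic. The second claim is proved by induction. For
atoms use (DN). Double negation commutes with $\wedge$ and $\to$
intuitionistically, and with $\forall$ by (KF). Finally,
$\neg\neg(\phi\ior\psi)$ and $\neg\neg\iex x\phi$ are intuitionistically
equivalent to $\neg(\neg\phi\wedge\neg\psi)$ and $\neg\forall x\neg\phi$.
\end{proof}

Conversely, the equivalence in the lemma implies (KF). So it does not matter
which of the two principles is used to present the calculus.

\subsection{Saturated theories}

Let $C$ consist of the constants of $\tau$ and countably infinitely many new
ones, and let $\tau(C)$ be the extended signature. A set $T$ of sentences is
\emph{$\omega$-closed} if $T\vdash\forall x\phi$ whenever $T\vdash\phi(c)$
for all $c\in C$. Every set of $\tau$-sentences is $\omega$-closed, because
a new constant that does not occur in $\phi$ can be replaced by a fresh
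variable throughout a derivation.

\begin{definition}[saturated theories]
A set $T$ of sentences is \emph{saturated} if it is deductively closed,
$\omega$-closed, does not contain $\bot$, and is
\begin{itemize}
\item[--] \emph{prime}: if $\phi\ior\psi\in T$, then $\phi\in T$ or $\psi\in T$;
\item[--] \emph{witnessed}: if $\iex x\phi\in T$, then $\phi(c)\in T$ for
some $c\in C$.
\end{itemize}
A saturated theory is \emph{complete} if it contains $\phi$ or $\neg\phi$
for every sentence~$\phi$.
\end{definition}

A complete theory $E$ contains $\phi\to\psi$ iff $\phi\notin E$ or
$\psi\in E$. Its atomic sentences define a structure $M_E$ with universe
$C$, and by induction $M_E\models\alpha$ iff $\alpha\in E$.

The next lemma is the usual extension lemma for constant domains. We include
the proof because we modify it in Section~\ref{secbool}.

\begin{lemma}[extension]\label{extension}
If $T$ is $\omega$-closed and $T\nvdash\phi\to\psi$, there is a saturated
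$U\supseteq T$ with $\phi\in U$ and $\psi\notin U$.
\end{lemma}

\begin{proof}
We build two increasing sequences of finite sets of sentences, a left one
starting from $\{\phi\}$ and a right one starting from $\{\psi\}$. At each
stage, $\gamma$ is the conjunction of the left set and $\delta$ is the
inquisitive disjunction of the right set. We maintain
$T\nvdash\gamma\to\delta$, and treat every sentence $\theta$ in turn.

If $T\nvdash\gamma\wedge\theta\to\delta$, add $\theta$ on the left. If
moreover $\theta=\iex x\eta$, then $\omega$-closure gives a $c$ with
$T\nvdash\gamma\wedge\eta(c)\to\delta$, and we also add $\eta(c)$ on the
left.

Otherwise $T\nvdash\gamma\to\delta\ior\theta$, and we add $\theta$ on the
right. If moreover $\theta=\forall x\eta$, then $\omega$-closure and (CD)
give a $c$ with $T\nvdash\gamma\to\delta\ior\eta(c)$, and we also add
$\eta(c)$ on the right.

Let $U$ be the union of the left sets. Every sentence is placed on one side,
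and $T\cup U$ derives no disjunction of sentences on the right. So $U$
contains $T$, omits $\psi$ and $\bot$, and is deductively closed and prime.
The choices of $c$ make it witnessed and $\omega$-closed.
\end{proof}

For a classical sentence $\alpha$ put
$T[\alpha]:=\{\phi\colon\alpha\to\phi\in T\}$.

\begin{lemma}\label{restrict}
Let $T$ be saturated.
\begin{enumerate}[(a)]
\item If $\neg\alpha\notin T$, then $T[\alpha]$ is the least saturated
theory that contains $T$ and~$\alpha$.
\item $T$ has a complete extension.
\item $\alpha\in T$ iff $\alpha$ belongs to all complete extensions of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) $T[\alpha]$ is the deductive closure of $T\cup\{\alpha\}$ and does not
contain $\bot$. It is prime and witnessed by the two split schemes. It is
$\omega$-closed because $\forall x(\alpha\to\phi)$ implies
$\alpha\to\forall x\phi$.

(b) We choose classical sentences $\alpha_0=\top,\alpha_1,\dots$, each
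implying its predecessor, with $\neg\alpha_n\notin T$. Treating every
classical sentence $\beta$ in turn, we conjoin $\beta$ or $\neg\beta$; one
of the two choices is possible by classical logic. Whenever we conjoin
$\neg\forall x\beta$, we also conjoin some $\neg\beta(c)$. This too is
possible: otherwise the current sentence $\alpha$ would satisfy
$\alpha\to\beta(c)\in T$ for all $c$, hence
$\alpha\to\forall x\beta\in T$ and $\neg\alpha\in T$.

The classical sentences in $\bigcup_nT[\alpha_n]$ form a consistent and
complete classical theory $H$ with witnesses in $C$. Put
$E:=\{\phi\colon\phi^{\cl}\in H\}$. By Lemma~\ref{classical},
$E=\{\phi\colon\neg\neg\phi\in\bigcup_nT[\alpha_n]\}$, so $E$ is
deductively closed and contains $T$. The remaining conditions on $E$ are
the corresponding classical properties of $H$.

(c) If $\alpha\notin T$, then $\neg\neg\alpha\notin T$ by (DN). Apply~(b)
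to $T[\neg\alpha]$.
\end{proof}

Both completeness proofs verify the hypotheses of the following lemma. In
it, the theories may belong to a signature with additional proposition
letters.

\begin{lemma}[matching]\label{matching}
Let $\M$ be a pseudo-model for $\tau(C)$ with domain $C$, in which each
constant denotes itself. Suppose that non-empty admissible states are
\emph{matched} with saturated theories so that, whenever $s$ is matched
with~$T$:
\begin{description}
\item[\rm(atoms)] $s\subseteq|A|$ iff $A\in T$, for all atomic
$\tau(C)$-sentences $A$;
\item[\rm(forth)] every non-empty admissible $t\subseteq s$ is matched with
some $U\supseteq T$;
\item[\rm(back)] if $\phi\to\psi\notin T$, then some $t\subseteq s$ is
matched with some $U$ such that $\phi\in U$ and $\psi\notin U$.
\end{description}
Then $\M,s\models\phi$ iff $\phi\in T$, for all matched pairs and all
$\tau(C)$-sentences $\phi$.
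\end{lemma}

\begin{proof}
We use induction on $\phi$, for all matched pairs simultaneously. The cases
of $\bot,\wedge,\ior,\forall,\iex$ follow from saturation and
$s\neq\emptyset$. Suppose that $\phi\to\psi\in T$ and that a non-empty
admissible $t\subseteq s$ supports $\phi$. Take $U$ from (forth). Then
$\phi\in U$, so $\psi\in U$, and $t$ supports $\psi$. If
$\phi\to\psi\notin T$, then (back) provides a substate that supports $\phi$
but not $\psi$.
\end{proof}

\subsection{From theories to states}

It is natural to represent a theory by the set of its complete extensions.
But that set only records the classical part of the theory, so inclusions
between such sets need not come from extensions of theories. We therefore
unravel the order of theories, and give each node its own copies of the
worlds.

\begin{theorem}[completeness]\label{main1}
For every set $\Gamma\cup\{\chi\}$ of sentences of $\BQ$,
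\[
\Gamma\vdash\chi\quad\Longleftrightarrow\quad\Gamma\models_p\chi .
\]
\end{theorem}

\begin{proof}
Suppose that $\Gamma\nvdash\chi$. By Lemma~\ref{extension} there is a
saturated $T_0\supseteq\Gamma$ with $\chi\notin T_0$.

A \emph{chain} is a finite sequence $\pi=(T_0,\dots,T_n)$ of saturated
theories that starts with $T_0$ and satisfies $T_i\subseteq T_{i+1}$. We
write $T_\pi$ for its last entry, and $\pi\preceq\rho$ if $\pi$ is an
initial segment of $\rho$. The worlds are the pairs $(\pi,E)$ where $\pi$
is a chain and $E\supseteq T_\pi$ is complete. The structure at $(\pi,E)$
is $M_E$. Put
\[
s_\pi:=\{(\rho,E)\colon\pi\preceq\rho\},\qquad
\ext\alpha:=\{(\rho,E)\colon\alpha\in E\}.
\]
The admissible states are $\emptyset$, the singletons, and the sets
$s_\pi\cap\ext\alpha$. Since $\ext\alpha=|\alpha|$, this is a pseudo-model.

The complete theories that occur in worlds of $s_\pi\cap\ext\alpha$ are
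exactly the complete extensions of $T_\pi\cup\{\alpha\}$. By
Lemma~\ref{restrict}, this state is therefore non-empty iff
$\neg\alpha\notin T_\pi$, and in that case
\[
s_\pi\cap\ext\alpha\subseteq\ext\beta\quad\Longleftrightarrow\quad
\beta\in T_\pi[\alpha].\tag{$\ast$}
\]
Match $\{(\pi,E)\}$ with $E$, and match each non-empty
$s_\pi\cap\ext\alpha$ with $T_\pi[\alpha]$. Condition (atoms) follows
from~$(\ast)$. For a singleton matched with $E$, (forth) is trivial, and
(back) holds with the same pair because $E$ is complete. It remains to
consider $s=s_\pi\cap\ext\alpha$, matched with $T_\pi[\alpha]$.

For (forth), let $t\subseteq s$ be non-empty and admissible. If
$t=\{(\rho,E)\}$, then $E\supseteq T_\pi[\alpha]$. Otherwise
$t=s_\rho\cap\ext\beta$ for some $\rho$ and $\beta$. Choose
$(\rho',E)\in t$. As $T_\rho\subseteq T_{\rho'}\subseteq E$, the pair
$(\rho,E)$ is also a world, and it lies in $t$. It therefore lies in
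$s_\pi$, which means that $\pi\preceq\rho$. Hence $T_\pi\subseteq T_\rho$.
Moreover $t\subseteq\ext\alpha$, so $\alpha\in T_\rho[\beta]$ by~$(\ast)$.
Together these give $T_\pi[\alpha]\subseteq T_\rho[\beta]$.

For (back), let $\phi\to\psi\notin T_\pi[\alpha]$. Lemma~\ref{extension}
gives a saturated $U\supseteq T_\pi[\alpha]$ with $\phi\in U$ and
$\psi\notin U$. Append $U$ to $\pi$ to obtain a chain $\rho$. Then
$s_\rho=s_\rho\cap\ext\top$ is contained in $s$ and is matched with
$U[\top]=U$.

By Lemma~\ref{matching}, the state $s_{(T_0)}$ supports $\Gamma$ but not
$\chi$.
\end{proof}

\section{Boolean pseudo-models}\label{secbool}

\subsection{An underivable entailment}

Theorem~\ref{main1} suggests where to look for gaps in the standard
calculus: in arguments that form the union of two states. The following
example is a simplified instance of Scott's axiom from intermediate
propositional logic.

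\begin{proposition}\label{example}
Let $q$ be a proposition letter, $P$ a unary predicate, and
\[
\kappa:=(q\to\forall x\,?Px)\to{?q}.
\]
Then $\kappa\models_b{?q}$, but $\kappa\nvdash{?q}$.
\end{proposition}

\begin{proof}
Let $s$ be a state of a Boolean pseudo-model that does not support $?q$. It
contains a world $w\in|q|$ and a world $v\notin|q|$. The pair $\{w,v\}$ is
admissible. It supports $q\to\forall x\,?Px$, because its intersection with
$|q|$ is a singleton, and it does not support $?q$. So $s$ does not support
$\kappa$.

For the second claim take $D=\N$. The worlds are the pairs $(i,X)$ with
$i\in\{0,1\}$ and $X\subseteq\N$ infinite and co-infinite. At $(i,X)$ the
letter $q$ has truth value $i$ and $P$ has extension $X$. Let $S$ consist
of the singletons and the sets $|\alpha|$. This is a pseudo-model.

Suppose that $(1,X)\in|\alpha|$. Choose $m\in X$ and $n\notin X$ that are
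not parameters of $\alpha$. Transposing $m$ and $n$ yields a world
$(1,X')\in|\alpha|$ with $X'\neq X$. So $|\alpha|\cap|q|$ does not support
$\forall x\,?Px$. Consequently, a state $|\alpha|$ that supports
$q\to\forall x\,?Px$ is disjoint from $|q|$, and thus supports $?q$.
Singletons support $?q$ in any case. Hence $W=|\top|$ supports $\kappa$ but
not $?q$, and soundness gives $\kappa\nvdash{?q}$.
\end{proof}

Neither formula contains $\iex$. So some addition to the standard calculus,
such as the coherence rule of~\cite{Coherence}, is unavoidable even for the
$\iex$-free fragment.

\subsection{The naming rule}

If an implication fails, some substate is a counterexample. The new rule
allows us to give that substate a name.

\begin{definition}[naming rule]
The calculus $\vdash^+$ extends the standard calculus by the following rule
on theorems:
\[
\frac{\gamma\wedge(p\to\phi)\ \to\ (p\to\psi)\ior\delta}
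{\gamma\ \to\ (\phi\to\psi)\ior\delta}\tag{N}
\]
Here $p$ is a proposition letter that does not occur in the conclusion.
Derivations may use an infinite supply of auxiliary letters. Derivability
from premises is defined as in Definition~\ref{calculus}.
\end{definition}

\begin{lemma}\label{sound}
Rule $\mathrm{(N)}$ preserves validity over Boolean pseudo-models.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails, under some assignment to its free
variables. Then some state $s$ supports $\gamma$ but not $\delta$, and some
admissible $t\subseteq s$ supports $\phi$ but not $\psi$. Reinterpret $p$ so
that $|p|=t$. Every new truth set has the form
\[
\bigl(t\cap|\alpha(\top/p)|\bigr)\cup\bigl(|\alpha(\bot/p)|\setminus t\bigr)
\]
and is therefore admissible. So we still have a Boolean pseudo-model, and
the support of formulae without $p$ is unchanged. By
Observation~\ref{basic}(iv), $s$ supports $p\to\phi$ but not $p\to\psi$.
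Thus the premise fails.
\end{proof}

For completeness, we use (N) to obtain one theory in which every
counterexample has a classical name. Its classical sentences form a Boolean
algebra, which we represent as a field of sets. This algebra need not be
atomic, so we still have to add the singletons without changing the logic.
The point is that, as far as the original signature is concerned, each world
can be simulated by an element of the algebra.

\begin{theorem}[Boolean completeness]\label{main2}
For every set $\Gamma\cup\{\chi\}$ of sentences of $\BQ$,
\[
\Gamma\vdash^+\chi\quad\Longleftrightarrow\quad\Gamma\models_b\chi .
\]
\end{theorem}

\begin{proof}
Soundness follows from Lemma~\ref{sound}. For completeness, by
Proposition~\ref{compact}, we may assume that $\Gamma$ and $\tau$ are
finite. Suppose that $\Gamma\nvdash^+\chi$. Extend $\tau(C)$ by countably
infinitely many new proposition letters. In this proof, theories belong to
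the extended signature, and saturation refers to $\vdash^+$. The lemmas of
Section~\ref{secmain} hold for $\vdash^+$ with the same proofs.

\paragraph{A theory with names.}
Run the construction of Lemma~\ref{extension} for $\Gamma$, starting from
$\top$ on the left and $\chi$ on the right, with one additional step. When
an implication $\phi\to\psi$ has been added on the right, choose a new
letter $p$ that has not yet occurred. Add $p\to\phi$ on the left and
$p\to\psi$ on the right.

This preserves the invariant. For if
$\Gamma\vdash^+\gamma\wedge(p\to\phi)\to(p\to\psi)\ior\delta$, then (N)
gives $\Gamma\vdash^+\gamma\to(\phi\to\psi)\ior\delta$, and $\phi\to\psi$ is
already a disjunct of $\delta$.

We obtain a saturated $T\supseteq\Gamma$ with $\chi\notin T$ such that
\[
\phi\to\psi\notin T\ \Longrightarrow\
\beta\to\phi\in T\text{ and }\beta\to\psi\notin T
\text{ for some classical }\beta.\tag{$\dagger$}
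\]

\paragraph{Sharp elements.}
The classical sentences modulo $T$ form a Boolean algebra $\mathbb B$. In
it, $\alpha\leq\beta$ iff $\alpha\to\beta\in T$, and $\alpha\neq0$ iff
$\neg\alpha\notin T$. Note that $0\neq\alpha\leq\beta$ implies
$T[\alpha]\supseteq T[\beta]$. Put
\[
\mu:=\bigwedge_{R\in\tau}\forall\mathbf x\,?R\mathbf x ,
\]
and call $\beta\neq0$ \emph{sharp} if $\beta\to\mu\in T$.

Every $\alpha\neq0$ has a sharp element below it. Indeed, $\neg\neg\mu$ is
a theorem by Lemma~\ref{classical}, so $\alpha\wedge\mu\to\bot\notin T$.
Now apply~$(\dagger)$.

If $\beta$ is sharp, then $T[\beta]$ is prime and contains $\mu$, so it
decides every atomic $\tau(C)$-sentence. These decisions define a
$\tau(C)$-structure $M_\beta$, which is the reduct of $M_E$ for every
complete $E\supseteq T[\beta]$. By Lemma~\ref{restrict}(c), for every
classical $\tau(C)$-sentence $\alpha$,
\[
\beta\leq\alpha\ \text{ if }M_\beta\models\alpha,\qquad
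\beta\leq\neg\alpha\ \text{ otherwise.}\tag{$\ddagger$}
\]
Any non-zero element below $\beta$ is sharp and defines the same structure.

\paragraph{The pseudo-model.}
The worlds are the pairs $w=(u,n)$ where $n\in\N$ and $u$ is an ultrafilter
of $\mathbb B$ that contains a sharp element. Put $M_w:=M_\beta$ for any
sharp $\beta\in u$. This does not depend on $\beta$, since the meet of two
such elements is non-zero. Put
$\ext\alpha:=\{(u,n)\colon\alpha\in u\}$.

The map $\alpha\mapsto\ext\alpha$ is a Boolean homomorphism, and
$\ext\alpha$ is infinite whenever $\alpha\neq0$. For classical
$\tau(C)$-sentences, $\ext\alpha=|\alpha|$ by~$(\ddagger)$. Let $S$ consist
of all sets that differ from some $\ext\alpha$ in finitely many worlds.
This defines a Boolean pseudo-model for $\tau(C)$.

\paragraph{The matching.}
Each non-empty $s\in S$ differs finitely from $\ext\alpha$ for a unique
$\alpha\in\mathbb B$. Write $s\setminus\ext\alpha=\{w_1,\dots,w_k\}$. For
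every choice of sharp elements $\beta_i$ with $M_{\beta_i}=M_{w_i}$, match
$s$ with $T[\hat\alpha]$, where
\[
\hat\alpha:=\alpha\vee\beta_1\vee\dots\vee\beta_k .
\]
Since $s\neq\emptyset$, we have $\hat\alpha\neq0$. We check the three
conditions for such a pair.

For (atoms), let $A$ be an atomic $\tau(C)$-sentence. The set
$\ext{\alpha\wedge\neg A}$ is empty or infinite, so
$s\cap\ext\alpha\subseteq|A|$ iff $\alpha\leq A$. By~$(\ddagger)$,
$w_i\in|A|$ iff $\beta_i\leq A$. Hence $s\subseteq|A|$ iff
$\hat\alpha\leq A$.

For (forth), let $\emptyset\neq t\subseteq s$ differ finitely from
$\ext{\alpha'}$. Then $\ext{\alpha'\wedge\neg\alpha}$ is finite, so
$\alpha'\leq\alpha$. We choose a sharp element for each
$w\in t\setminus\ext{\alpha'}$. If $w=w_i$, take $\beta_i$. Otherwise
$w=(u,n)$ with $\alpha\in u$, and we take a sharp element of $u$ below
$\alpha$. These choices match $t$ with $T[\hat\alpha']$ for some
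$\hat\alpha'\leq\hat\alpha$. Thus $T[\hat\alpha']\supseteq T[\hat\alpha]$.

For (back), let $\phi\to\psi\notin T[\hat\alpha]$. Then
$\hat\alpha\wedge\phi\to\psi\notin T$. By~$(\dagger)$ there is a $\beta$
with $0\neq\beta\leq\hat\alpha$, $\phi\in T[\beta]$ and
$\psi\notin T[\beta]$. Put
\[
t:=\bigl(s\cap\ext{\alpha\wedge\beta}\bigr)\cup
\{w_i\colon\beta_i\wedge\beta\neq0\}.
\]
This substate of $s$ differs finitely from $\ext{\alpha\wedge\beta}$, and
its worlds outside that set are exactly the displayed $w_i$. For each of
them, $\beta_i\wedge\beta$ is sharp and defines $M_{w_i}$. Since
\[
0\neq\beta=(\alpha\wedge\beta)\vee\bigvee_i(\beta_i\wedge\beta),
\]
the state $t$ is non-empty and is matched with $T[\beta]$.

Finally, $W=\ext\top$ is matched with $T$. By Lemma~\ref{matching} it
supports $\Gamma$ but not $\chi$.
\end{proof}

\section{Back to the intended models}

A counterexample in a pseudo-model $\M$ gives a counterexample in $\M\da$
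if its premises stay supported and its conclusion stays unsupported. Call a
formula \emph{absolute} for a class of pseudo-models if, for every $\M$ in
the class and all parameters, it is supported by the same admissible states
in $\M$ and in $\M\da$.

Following~\cite{Coherence}, a formula is \emph{rex} if $\iex$ occurs in it
only within antecedents of implications. The \emph{flatness grade}
of~\cite{MO} extends to rex formulae. It is $0$ for atoms and $\bot$, and
\begin{align*}
\flat(\phi\wedge\psi)&=\max\{\flat(\phi),\flat(\psi)\},&
\flat(\phi\to\psi)&=\flat(\psi),\\
\flat(\phi\ior\psi)&=\flat(\phi)+\flat(\psi)+1,&
\flat(\forall x\phi)&=\flat(\phi).
\end{align*}
Over models, the next lemma is the coherence property of~\cite{Coherence}.

\begin{lemma}[graded flatness]\label{flat}
In a Boolean pseudo-model, a state that fails to support a rex sentence
$\phi$ has a subset of size at most $\flat(\phi)+1$ that fails to support
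it. Hence rex formulae are absolute for Boolean pseudo-models.
\end{lemma}

\begin{proof}
All finite sets are admissible. We use induction on $\phi$. The atomic
cases, $\wedge$ and $\forall$ are immediate. For $\ior$, take the union of
the two small counterexamples. For $\phi\to\psi$, take a substate that
supports $\phi$ but not $\psi$, and pass to a small subset that fails to
support $\psi$. By persistency, this subset still supports $\phi$.

For the last claim, note that all subsets of a finite state are admissible.
So $\M$ and $\M\da$ agree on finite states, for all formulae.
\end{proof}

Let $F_0$ be the set of classical formulae and $F_1$ the set of rex
formulae. For $i=0,1$ we define two fragments.
\begin{itemize}
\item[--] $A_i$ is the closure of $F_i$ under
$\wedge,\ior,\forall,\iex$ and implications with a classical antecedent.
\item[--] $B_i$ is the closure of $A_i$ under
$\wedge,\ior,\forall,\iex$ and implications with an antecedent in $A_i$.
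\end{itemize}
So $A_0$ is the classical antecedent fragment of~\cite{Grilletti}.

\begin{corollary}[completeness for models]\label{intended}\mbox{}
\begin{enumerate}[(i)]
\item If $\Gamma\subseteq A_0$ and $\chi\in B_0$, then
$\Gamma\models\chi$ iff $\Gamma\vdash\chi$.
\item If $\Gamma\subseteq A_1$ and $\chi\in B_1$, or if $\Gamma$ is
arbitrary and $\chi$ is rex, then $\Gamma\models\chi$ iff
$\Gamma\vdash^+\chi$.
\end{enumerate}
\end{corollary}

\begin{proof}
Work with all pseudo-models if $i=0$, and with Boolean ones if $i=1$. By
induction, using Observation~\ref{basic}(iii),(iv) and Lemma~\ref{flat},
the formulae in $A_i$ are absolute. A second induction shows that, for
$\chi\in B_i$ and admissible $s$, $\M\da,s\models\chi$ implies
$\M,s\models\chi$. In its implication case, an admissible substate that
supports the antecedent in $\M$ also supports it in $\M\da$. So the
counterexamples provided by Theorems~\ref{main1} and~\ref{main2} remain
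counterexamples in the closure.

If $\chi$ is rex, first shrink the counterexample to a finite state by
Lemma~\ref{flat}. On that state, $\M$ and $\M\da$ agree about all formulae.
\end{proof}

\begin{remark}
The premises cannot be taken from $B_i$ instead of $A_i$. For $i=0$ this is
shown by Proposition~\ref{example}, as $\kappa\in B_0$. For $i=1$, consider
the reduction of finite validity in~\cite{CK}. Write its dependence formulae
in their $\iex$-free form, and read its two non-rigid constants as unary
predicates. The premises then lie in $B_1$ and the conclusion lies in $A_0$.
So no effective calculus is sound and complete for all such entailments.
\end{remark}

In $\IML$, every formula is invariant under closure~\cite{MO}. In $\BQ$,
this invariance characterises the classical antecedent fragment. The proof
adapts the usual argument for Lyndon's preservation theorem.

\begin{theorem}[characterisation]\label{charac}
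The following are equivalent for a sentence $\phi$ of $\BQ$:
\begin{enumerate}[(i)]
\item $\phi$ is absolute for all pseudo-models;
\item $\vdash\phi\leftrightarrow\psi$ for some sentence $\psi\in A_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have seen that (ii) implies (i). Assume (i), and restrict to the finite
signature of $\phi$. We prove the following.

\smallskip\noindent
\emph{Claim.} If $\M,s\models\phi$, and every $A_0$-sentence supported by
$\M,s$ is supported by $\M',t$, then $\M',t\models\phi$.

\smallskip
This suffices. Let $\M',t$ support all $A_0$-consequences of $\phi$ under
$\models_p$. As $A_0$ contains $\bot$ and is closed under $\ior$,
first-order compactness gives a pair $\M,s$ that supports $\phi$ and none
of the $A_0$-sentences that fail in $\M',t$. By the claim,
$\M',t\models\phi$. So $\phi$ follows from its $A_0$-consequences, and hence
from a finite conjunction of them. Theorem~\ref{main1} then gives~(ii).

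To prove the claim we may assume $t\neq\emptyset$. We may also assume that
the relational representations of $\M,s$ and $\M',t$ form a countable,
recursively saturated model pair~\cite[\S2.4]{ChangKeisler}. We construct
enumerations $(d_i)$ and $(e_i)$ of the two domains, with repetitions
allowed, that begin with the interpretations of the constants and satisfy
\[
\M,s\models\psi(d_0,\dots,d_n)\ \Longrightarrow\
\M',t\models\psi(e_0,\dots,e_n)\qquad(\psi\in A_0).
\]
Given a further element on either side, the requirements on its partner form
a recursive type. If the given element is in $\M$, the type is finitely
satisfiable because $A_0$ is closed under $\wedge$ and $\iex$. If it is in
$\M'$, we use $\ior$ and $\forall$ instead. So a back-and-forth construction
succeeds.

Pull all the structures back to the domain $\N$ along these enumerations.
This does not change support, since equality is not built in. We obtain a
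single model $\mathbb K$ whose set of worlds is the disjoint union of $s$
and~$t$. In $\mathbb K$, a classical sentence with parameters holds
throughout $s$ iff it holds throughout $s\cup t$.

For $r\in\{s,s\cup t\}$, let $\mathbb K_r$ be the pseudo-model on
$\mathbb K$ whose admissible states are the singletons and the sets
$r\cap|\alpha|$. Its closure is $\mathbb K$. For all $\alpha$ and $\psi$
with parameters,
\[
\mathbb K_s,\,s\cap|\alpha|\models\psi\quad\Longleftrightarrow\quad
\mathbb K_{s\cup t},\,(s\cup t)\cap|\alpha|\models\psi .
\]
For classical $\psi$ this was just observed, and the general case follows by
induction on $\psi$. The only non-trivial step is implication. There,
$r\cap|\alpha|$ supports $\theta\to\eta$ in $\mathbb K_r$ iff it supports
$\theta^{\cl}\to\eta^{\cl}$, which accounts for the singletons, and every
state $r\cap|\alpha\wedge\beta|$ that supports $\theta$ supports $\eta$.

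Support in a model depends only on the worlds in the given state. Using~(i),
the displayed equivalence and persistency, we can therefore transfer the
support of $\phi$ successively from $(\M,s)$ to
\[
(\M\da,s),\ (\mathbb K,s),\ (\mathbb K_s,s),\
(\mathbb K_{s\cup t},s\cup t),\ (\mathbb K,s\cup t),\ (\mathbb K,t),\
(\M'\da,t),
\]
and finally to $(\M',t)$.
\end{proof}

\section{Adding the modalities}

Extend the language by $\Box\phi$ and $\boxplus\phi$. These formulae count
as classical whatever $\phi$ is, and the operation $(\cdot)^{\cl}$ leaves
them unchanged. A \emph{modal pseudo-model} also assigns to each world $w$ a
non-empty family $\Sigma(w)\subseteq S$ whose union $\sigma(w)$ belongs
to~$S$. The new clauses are those of $\IML$:
\begin{align*}
s\models\Box\phi&\ \Longleftrightarrow\ \sigma(w)\models\phi
\text{ for all }w\in s,\\
s\models\boxplus\phi&\ \Longleftrightarrow\ t\models\phi
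\text{ for all }w\in s\text{ and }t\in\Sigma(w).
\end{align*}
Support is defined as soon as $S$ satisfies Definition~\ref{pseudo}(i). We
then put $|\alpha|:=\{w\colon\{w\}\models\alpha\}$, and require
condition~(ii) for these sets. Observation~\ref{basic} remains valid.

The calculus $\vdash_m$ consists of the standard calculus for the extended
language and the following principles. For each of the two modalities
$\bigcirc\in\{\Box,\boxplus\}$, it has necessitation and the schemes
\[
{\bigcirc}(\phi\to\psi)\to({\bigcirc}\phi\to{\bigcirc}\psi),\qquad
\forall x{\bigcirc}\phi\to{\bigcirc}\forall x\phi .
\]
In addition it has
\[
\begin{array}{l@{\qquad}l}
\Box(\phi\ior\psi)\to\Box\phi\vee\Box\psi,&
\Box\iex x\phi\to\exists x\Box\phi,\\[.3ex]
\Box\phi\to{\boxplus}\phi,&{\boxplus}\alpha\to\Box\alpha .
\end{array}
\]
Apart from the quantifier schemes, these are the familiar principles of
$\IML$~\cite{Thesis}.

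\begin{theorem}[modal completeness]\label{modal}
The calculus $\vdash_m$ is sound and strongly complete for modal
pseudo-models.
\end{theorem}

\begin{proof}
The new schemes are classical formulae, so it suffices to check them at
single worlds, where they are immediate.

Lemmas~\ref{classical}, \ref{extension} and~\ref{restrict} hold as before,
with modal formulae treated as atoms. For complete $E$ put
$E^{\bigcirc}:=\{\phi\colon{\bigcirc}\phi\in E\}$. The schemes for
$\bigcirc$ make both sets deductively closed and $\omega$-closed. The four
additional schemes show that $E^\Box$ is prime and witnessed, that
$E^\Box\subseteq E^\boxplus$, and that the two sets contain the same
classical sentences. In particular, $E^\Box$ is saturated unless it
contains~$\bot$.

We iterate the construction of Theorem~\ref{main1}. Start with the chains
from $T_0$ and their worlds. For each world $w=(\pi,E)$ created so far with
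$\bot\notin E^\Box$, add a disjoint copy of the construction with initial
theory $E^\Box$. We say that its chains \emph{belong to}~$w$, and write
$\pi_w$ for its one-element chain. Take the union after $\omega$ rounds.
The sets $\ext\alpha$, the admissible states and the matching are defined
as before, with $\preceq$ relating only chains in the same copy. The
verification of $(\ast)$, (atoms), (forth) and (back) is unchanged.

Let $w=(\pi,E)$. If $\bot\in E^\Box$, put $\Sigma(w):=\{\emptyset\}$.
Otherwise let $\Sigma(w)$ consist of the singleton subsets of $s_{\pi_w}$
and of the states $s_\rho$ such that $\rho$ belongs to $w$ and
$T_\rho\supseteq E^\boxplus$. Then $\sigma(w)=s_{\pi_w}$.

We extend the induction of Lemma~\ref{matching}, which does not use
Definition~\ref{pseudo}(ii), to ${\bigcirc}\phi$. By~$(\ast)$, it suffices to
show that $\{w\}\models{\bigcirc}\phi$ iff $\phi\in E^{\bigcirc}$. If
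$\bot\in E^\Box$, both sides are true. So assume that $\bot\notin E^\Box$.
For $\Box$, the claim holds because $\sigma(w)$ is matched with $E^\Box$.

Suppose that $\phi\in E^\boxplus$. Every $s_\rho\in\Sigma(w)$ supports
$\phi$ by the induction hypothesis. As $\vdash_m\phi\to\phi^{\cl}$, the
sentence $\phi^{\cl}$ lies in $E^\boxplus$ and hence in $E^\Box$. So every
complete extension of $E^\Box$ contains $\neg\neg\phi$, and therefore $\phi$.
Thus the singletons in $\Sigma(w)$ support $\phi$ as well.

Suppose that $\phi\notin E^\boxplus$. Lemma~\ref{extension} gives a
saturated $U\supseteq E^\boxplus$ with $\phi\notin U$. For the chain
$\rho=(E^\Box,U)$ belonging to $w$, the state $s_\rho$ lies in $\Sigma(w)$
and does not support $\phi$.

This completes the induction. In particular $\ext\alpha=|\alpha|$ for all
classical $\alpha$, so we have constructed a modal pseudo-model. Its state
$s_{(T_0)}$ supports exactly the sentences in $T_0$.
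\end{proof}

\section{Conclusion}

The standard calculus of $\BQ$ has an exact semantics: it axiomatises the
entailments that hold whenever states are closed under classical
restriction and single worlds are available. The naming rule accounts for
everything that follows from Boolean operations on states. Both logics
cover the full language, are compact, and have the L\"owenheim--Skolem
property. By~\cite{CK}, neither can coincide with the logic of the intended
models, and Corollary~\ref{intended} gives classes of entailments on which
they do agree with it.

We have not determined whether (N) can be replaced by finitely many axiom
schemes. Nor have we given a calculus for pseudo-models that satisfy
comprehension for all formulae of the three-sorted language, or for Boolean
pseudo-models in the modal case. These seem to be the natural next
questions.

\end{document}
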